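\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,enumerate,amssymb,amsthm}

\title{The isomorphism problem for cyclic Steiner $2$-designs and configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\eps{\varepsilon}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\tr}{Tr}
\newcommand{\sg}[1]{\langle{#1}\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\maketitle

\begin{abstract}
We solve the isomorphism problem for cyclic Steiner $2$-designs of every order and block size. Two such designs on $\Z_n$ are isomorphic if and only if they have a common image under permutations of the form $x\mapsto aw^x(1+v+\dots+v^{x-1})$. The same criterion holds for connected cyclic configurations without short orbits, balanced or not.
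\end{abstract}

\section{Introduction}

A \emph{cyclic object} of order $n$ is a relational structure on $\Z_n$ which admits $x\mapsto x+1$ as an automorphism. Two cyclic objects are \emph{multiplier equivalent} if one is the image of the other under a map $x\mapsto ax$ with $a\in\Z_n^*$. The group $\Z_n$ has the \emph{CI-property} for a class of cyclic objects if isomorphic members of the class are always multiplier equivalent. In their work on Steiner triple systems, Bays \cite{Ba30} and Lambossy \cite{L31} established this property for prime $n$. P\'alfy \cite{P87} showed that it holds for all cyclic objects exactly when $n=4$ or $\gcd(n,\varphi(n))=1$. For the other orders, the \emph{isomorphism problem} asks for an explicit list of permutations which can take the place of the multipliers. For circulant graphs it was solved by Muzychuk \cite{M04}.

In this paper we treat cyclic Steiner $2$-designs, the class in which the question arose (see \cite{CM80}). Multipliers are not enough here. Brand \cite{Br85} found isomorphic cyclic designs which are not multiplier equivalent, and Phelps \cite{Ph87} found Steiner triple systems of this kind.

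A \emph{partial linear space} $X$ consists of a set of points and a set of subsets, called lines or blocks, such that two points lie on at most one line. It is a \emph{Steiner $2$-design} $S(2,k,n)$ if there are $n$ points, every line has $k$ points, and any two points are collinear. We always assume $3\le k<n$. Let $C\le\aut X$ be a cyclic group which is regular on the points. We call a line \emph{free} if it has at least three points and its stabilizer in $C$ is trivial. We call $X$ \emph{freely connected} if for every proper subgroup $U<C$ some free line meets two orbits of $U$. For a cyclic object on $\Z_n$ these terms refer to the group of translations.

If a line $L$ is invariant under a subgroup $D\ne0$ of $\Z_n$ and $x,y\in L$, then $L$ and $L+y-x$ share the points of $y+D$, and so coincide. Thus $L$ is a coset of a subgroup. In a cyclic Steiner $2$-design the block through $0$ and $1$ is therefore free, and the design is freely connected. So is every connected cyclic configuration whose lines have at least three points and lie in orbits of length $n$.

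For $x\ge0$ put
$$
\eps_u(x)=1+u+\dots+u^{x-1}.
$$
Let $\mathcal U_n$ be the set of $u\in\Z_n$ which are congruent to $1$ modulo every prime divisor of $n$, and also modulo $4$ if $4\mid n$. By \cite{HD62}, the map $x\mapsto ux+b$ is an $n$-cycle on $\Z_n$ if and only if $u\in\mathcal U_n$ and $b\in\Z_n^*$. Hence $\eps_u$ is a permutation of $\Z_n$ for $u\in\mathcal U_n$. Write $n_p$ for the $p$-part of $n$, and let
$$
\mathcal W_n=\{w\in\Z_n^*:\ w^n=1,\ \ w^{p-1}\equiv1\!\!\pmod{n_p}\ \text{ for all primes }p\mid n\}.
$$
For $w\in\mathcal W_n$, the residue of $w^x$ modulo $n_p$ depends only on the residues of $x$ modulo the numbers $n_q$ with $q<p$. It follows that
$$
\psi_{a,v,w}(x)=a\,w^x\,\eps_v(x)\qquad(a\in\Z_n^*,\ v\in\mathcal U_n,\ w\in\mathcal W_n)
$$
is a permutation of $\Z_n$. Our main result is the following.

\begin{thm}\label{main}
Let $X$ and $Y$ be freely connected cyclic partial linear spaces on $\Z_n$, for instance cyclic Steiner $2$-designs. Then $X$ and $Y$ are isomorphic if and only if
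$$
\eps_u(X)=\psi_{a,v,w}(Y)
$$
for some $a\in\Z_n^*$, $u,v\in\mathcal U_n$ and $w\in\mathcal W_n$.
\end{thm}

There are fewer than $n^3$ choices of the parameters. If $n$ is square-free, then $\mathcal U_n=\{1\}$, and the theorem says that an isomorphism can be found among the maps $x\mapsto aw^xx$. Neither the factor $w^x$ nor the geometric sums can be dispensed with (Remark~\ref{ex}).

\begin{rem}
As far as we know, explicit criteria were previously available only for special orders or special parameters. Apart from P\'alfy's theorem, they concern the orders $p^2$ \cite{HJP93}, $pq$ \cite{H96} and $p^e$ \cite{Br91}. Muzychuk \cite{M99} reduced the problem to prime powers when no prime divisor of $n$ is congruent to $1$ modulo another. The CI-property was proved for abelian projective planes by Jungnickel \cite{J08}, and for all cyclic \emph{balanced} configurations, those with as many lines as points, by Koike, Kov\'acs, Maru\v si\v c and Muzychuk \cite{KKMM}. The only balanced Steiner $2$-designs are the projective planes. For an algorithmic treatment of arbitrary cyclic objects see \cite{MP18}.
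\end{rem}

The proof also shows what causes a failure of the CI-property.

\begin{thm}\label{cause}
Let $X$ and $Y$ be as in Theorem~\ref{main}, isomorphic but not multiplier equivalent. Then for some odd prime $p\mid n$ the space $X$ has an automorphism $x\mapsto x+\frac np f(x)$, where either
\begin{enumerate}[(i)]
\item $p^2\mid n$ and $f(x)=x;$ or
\item $f(x)=\kappa^x-1$, and the order of $\kappa\in\F_p^*$ is at least $3$ and divides $n$.
\end{enumerate}
\end{thm}

\begin{cor}\label{CI}
Let $X$ be a cyclic $S(2,k,n)$. Every cyclic design isomorphic to $X$ is multiplier equivalent to $X$ in each of the following cases:
\begin{enumerate}[(i)]
\item no subgroup $U$ of $\Z_n$ with $k<|U|<n$ carries a subdesign of $X;$
\item $n<k(k^2-k+1);$
\item $\gcd(n,p-1)<k$ for all primes $p\mid n$, and $p^2\nmid n$ for all primes $p>k$.
\end{enumerate}
\end{cor}

Case (ii) covers the cyclic unitals as well as the cyclic projective planes, and case (iii) relaxes P\'alfy's condition.

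Our method comes from \cite{KKMM}. Following Babai \cite{B77}, one compares two regular cyclic subgroups of $\aut X$. Following Muzychuk \cite{M99}, one places them in a minimal, solvable group. The idea of \cite{KKMM} is to restrict the normal $p$-subgroups of this group by using that two lines never share two points. For balanced configurations this makes the group collapse to a cyclic one. In our setting the group need not collapse, but the same idea shows that it acts affinely, one prime at a time. We prove the following statement.

\begin{thm}\label{main2}
Let $X$ be a partial linear space on a set $\Omega$ of $n$ points. Suppose that $X$ is freely connected with respect to each of the regular cyclic subgroups $C=\sg c$ and $C'=\sg{c'}$ of $\aut X$. After replacing $c'$ by a conjugate in $\aut X$, there are a bijection $\xi:\Omega\to\Z_n$, a point $\alpha$ and parameters $a,u,v,w$ as above such that
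$$
\xi(\alpha^{c^x})=\eps_u(x),\qquad \xi(\alpha^{c'^x})=\psi_{a,v,w}(x)\qquad(x\in\Z_n).
$$
\end{thm}

To deduce Theorem~\ref{main}, let $c$ be the translation by $1$, and let $c'$ be the translation of $Y$ transported to $X$ by an isomorphism. Then $x\mapsto\alpha^{c^x}$ is an automorphism of $X$, and $x\mapsto\alpha^{c'^x}$ is an isomorphism from $Y$ to $X$. This remains true when $c'$ is conjugated in $\aut X$. Hence $\eps_u(X)=\xi(X)=\psi_{a,v,w}(Y)$. The converse is clear.

Section~2 contains the lemmas we need. Theorem~\ref{main2} is proved in Section~3, and Theorem~\ref{cause} and its corollary in Section~4.

\section{Preparatory lemmas}

We keep the notation of Theorem~\ref{main2} and identify $\Omega$ with $\Z_n$ so that $c$ is the translation by $1$. Permutations act on the right, and $[g,h]=g^{-1}h^{-1}gh$. The subgroup of $C$ of order $d$ is denoted by $C_d$. The first lemma is our version of \cite[Lemma~2.3]{KKMM}.

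\begin{lem}\label{line}
Let $g\in\aut X$ have prime order $p\mid n$ and preserve every orbit of $C_p$. If $g$ fixes two points of a free line $L$, then it fixes every point of $L$.
\end{lem}

\begin{proof}
The line $L$ is $g$-invariant. A nontrivial cycle of $g$ on $L$ would be an orbit of $C_p$. Then $L$ would share at least two points with each of its images under $C_p$, and so would be $C_p$-invariant.
\end{proof}

Muzychuk \cite[Theorem~1.8]{M99} proved that every permutation group containing a regular cyclic subgroup has a solvable subgroup which contains a conjugate of each of its regular cyclic subgroups (see also \cite[Theorem~1.2]{MP18}). This result depends on the classification of finite simple groups. We replace $c'$ by a conjugate so that $G=\sg{C,C'}$ is solvable and, subject to this, of least order. Then
\begin{equation}\label{min}
G=\sg{C,C'^g}\quad\text{for every }g\in G.
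\end{equation}
In a solvable group, a Sylow system of a subgroup extends to one of the whole group, and all Sylow systems are conjugate \cite[\S VI.2]{Hu67}. After a further conjugation in $G$ we may therefore assume that, for every set $\pi$ of primes, the Hall $\pi$-subgroups of $C$ and $C'$ generate a $\pi$-group.

A $G$-invariant partition consists of the orbits of a subgroup of $C$, and also of a subgroup of $C'$. The group induced on its parts inherits \eqref{min}.

Let $W$ be the $p$-group of all permutations $g$ of $\Z_{p^e}$ such that
$$
(x+p^i)^g\equiv x^g+p^i\pmod{p^{i+1}}\qquad(x\in\Z_{p^e},\ 0\le i<e).
$$
Every $p$-group of permutations of $\Z_{p^e}$ which contains $x\mapsto x+1$ lies in $W$. Indeed, such a group has a chain of block systems with all steps of size $p$. The blocks are residue classes, and the stabilizer of a block permutes its $p$ sub-blocks as the translations do.

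The next lemma is of a kind familiar from \cite{P87,M99}.

\begin{lem}\label{tower}
Let $\Gamma$ be the group induced by $G$ on the parts of an invariant partition with $d>1$ parts, and let $p$ be the largest prime divisor of $d$. Then $\Gamma$ has a normal Sylow $p$-subgroup, whose orbits have size $d_p$.
\end{lem}

\begin{proof}
We only use solvability and \eqref{min}, so we may assume $\Gamma=G$. Fix a maximal chain of invariant partitions. At each step, the stabilizer of a part induces on its subparts a solvable primitive group with a full cycle. This is a subgroup of ${\rm AGL}_1(q)$ of prime degree $q$, or $S_4$ of degree $4$ (see \cite[Theorem~2.1]{MP18}).

Suppose that $S_4$ occurs. Passing to a quotient action, we may assume that it acts on the orbits of $C_4$. Let $K$ be the kernel of $G$ on the set of these orbits. After conjugating $C'$ by an element of $K$, the groups $C_4$ and $C'_4$ generate a $2$-group. Two $4$-cycles in a $2$-subgroup of $S_4$ have the same square, so $C_2$ and $C'_2$ have the same orbits. By \eqref{min} these orbits are blocks of $G$, contrary to the maximality of the chain.

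So all steps have prime size. A $p$-group fixing a part acts trivially on its subparts unless there are $p$ of them. Hence the orbits of a $p$-subgroup of $G$ have size at most $n_p$. A $p$-subgroup containing $C_{n_p}$ thus has the same orbits as $C_{n_p}$, and acts on each of them inside $W$. Consequently $C_{n_p}$ lies in a unique Sylow $p$-subgroup $P$ of $G$, and $C$ normalizes $P$. The same holds for $C'$, so a conjugate of $C'$ normalizes $P$. Now \eqref{min} gives $P\trianglelefteq G$.
\end{proof}

For a prime $p\mid n$, let $C_{<p}$, $C_{\le p}$ and $C_{>p}$ be the Hall subgroups of $C$ for the indicated sets of primes, and put
$$
Q_p=\sg{C_{<p},C'_{<p}},\qquad Q_p^+=\sg{C_{\le p},C'_{\le p}}.
$$
Repeated use of Lemma~\ref{tower} shows that the set $\Omega_p$ of orbits of $C_{>p}$ is a $G$-invariant partition. Let $\bar G$ be the group induced on $\Omega_p$. It is the image of $Q_p^+$, and $\bar G=P\rtimes Q$, where $P$ is its Sylow $p$-subgroup and $Q$ is the image of $Q_p$. Write the images of $c$ and $c'$ as $\sigma\tau$ and $\sigma'\tau'$, where $\sigma,\sigma'$ are the $p$-parts and $\tau,\tau'$ the $p'$-parts. Then $Q=\sg{\tau,\tau'}$. We have
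$$
\Omega_p=\Z_{p^e}\times\Z_m,\qquad p^e=n_p,\quad m=|C_{<p}|,
$$
where $\sigma$ adds $1$ to the first coordinate $x$, and $\tau$ adds $1$ to the second coordinate $y$. The orbits of $P$ are the \emph{fibres} $y={\rm const}$, and $P$ acts on each of them inside $W$. The centralizer $P_1$ of $\tau$ in $P$ consists of the elements of $P$ which act on $x$ alone, in the same way on all fibres.

For $0\le i\le e$, let $N_i\trianglelefteq\bar G$ consist of the elements of $P$ which preserve $x$ modulo $p^{e-i}$. If $i\ge1$ and $g\in N_i$, then $g$ acts by
$$
x\mapsto x+p^{e-i}f(x,y)\pmod{p^{e-i+1}},
$$
where $f$ has values in $\F_p$ and depends only on $y$ and on $x$ modulo $p^{e-i}$. We call $f$ the \emph{label} of $g$ in $N_i$. Taking labels is a homomorphism with kernel $N_{i-1}$. The label of $[g,\sigma]$ is $f(x-1,y)-f(x,y)$. The element $\sigma_i=\sigma^{p^{e-i}}$ has label $1$ and is central in $P$ modulo $N_{i-1}$.

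Let $\partial$ be the difference operator in $x$. We call a label \emph{affine} if $\partial^2f=0$, that is, if on each fibre it is a polynomial of degree at most $1$ in $x$ modulo $p$.

\begin{lem}\label{power}
Let $p$ be odd and $\sigma\in R\le P$. Suppose that all labels of $R\cap N_1$ are affine. Then the following hold for every $i$.
\begin{enumerate}[(i)]
\item All labels of $R\cap N_i$ are affine.
\item If $i\ge2$ and $g\in R\cap N_i$, then the label of $g^p$ in $N_{i-1}$ equals that of $g$ in $N_i$, except possibly when $p=3$ and $i=e$.
\item A nowhere vanishing label of $R\cap N_i$ is also a label of $R\cap N_1$.
\end{enumerate}
\end{lem}

\begin{proof}
We use induction on $i$. Let $i\ge2$, and let $g\in R\cap N_i$ have label $f$. On an orbit of $\sigma_i$ write $x=x_0+p^{e-i}t$, and consider $t$ modulo $p^2$. Then $g$ acts as $t\mapsto t+f+p\,r(t)$, where $f$ is constant and $r$ is a function on $\F_p$. Up to sign and a shift of $t$, the label of $[g,\sigma_i]\in R\cap N_{i-1}$ is the first difference of $r$. This label is affine by induction, and so it is constant in $t$ when $i<e$. Thus $\deg r\le1$ if $i<e$, and $\deg r\le2$ if $i=e$.

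The label of $g^p$ is $f+\sum_{j=0}^{p-1}r(t+jf)$. The sum vanishes if $\deg r<p-1$, which proves (ii). Part (i) follows for $i<e$, and it is trivial for $i=e$.

Suppose that $p=3$, $i=e$ and $f$ vanishes nowhere. Then the sum equals $\partial^2r$, which is the label of $[[g,\sigma],\sigma]$. So in this case too $f$ is a label of $R\cap N_{i-1}$, and (iii) follows by induction.
\end{proof}

\begin{lem}\label{affine}
Let $p$ be odd, and suppose that all labels of $P_1\cap N_1$ are affine. Regard $P_1$ as a permutation group on $\Z_{p^e}$.
\begin{enumerate}[(i)]
\item The stabilizer $M$ of a point $x_0$ is cyclic. If $M\neq1$, then its subgroup of order $p$ lies in $N_1$ and has as labels the multiples of $x-x_0$.
\item $P_1$ is metacyclic.
\item There is a permutation $\xi$ of $\Z_{p^e}$ such that $P_1$ acts by affine maps in the coordinate $\xi$.
\end{enumerate}
\end{lem}

\begin{proof}
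We have $M\le N_{e-1}$, and all labels of elements of $M$ are multiples of $x-x_0$. If $M\ne1$, choose $g\in M\cap(N_i\setminus N_{i-1})$ with $i$ maximal. By Lemma~\ref{power}(ii), the successive $p$-th powers of $g$ have the same nonzero label in $N_{i-1},\dots,N_1$. This gives (i). Now $P_1=M\sg\sigma$, and for odd $p$ a $p$-group which is a product of two cyclic groups is metacyclic \cite[Satz~III.11.5]{Hu67}.

For (iii), let $\sg s\trianglelefteq P_1$ have cyclic quotient. All subgroups of $\sg s$ are normal, so $\sg s$ is semiregular. If it is transitive, then $P_1$ lies in its holomorph and we are done. Otherwise $\sigma$ generates $P_1/\sg s$, because it is transitive on the orbits of $\sg s$. These orbits are the orbits of $\sg{\sigma^r}$ for some power $r$ of $p$, and we choose the generator $s$ so that $0^s=0^{\sigma^r}$. Let $s^\sigma=s^u$ with $u\equiv1\pmod p$, and define $\xi(0^{\sigma^i})=\eps_u(i)$. Then $\sigma$ acts as $\xi\mapsto u\xi+1$.

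Induction on $l$ gives $0^{\sigma^{rl}}=0^{s^j}$ for $j=\eps_{u^r}(l)$. These $j$ cover all residues modulo $p^e$, and $\eps_u(rl)=\eps_u(r)\eps_{u^r}(l)$. Hence $\xi(0^{s^j})=bj$ for all $j$, where $b=\eps_u(r)$. Since $\sigma^is^{ju^i}=s^j\sigma^i$, the element $s^{ju^i}$ increases $\xi(0^{\sigma^i})$ by $bju^i$. So $s$ acts as $\xi\mapsto\xi+b$.
\end{proof}

In the last lemma of this section, $Q$ acts on the set $\Z_m$ of fibres.

\begin{lem}\label{mono}
Let $V$ be a space of functions $\Z_m\to\F_p$ containing the constant $1$. Suppose that $Q$ acts on $V$ by
$$
(f\cdot h)(y)=\kappa_h(y)f(y^{h^{-1}}),
$$
where the functions $\kappa_h=1\cdot h$ vanish nowhere and $\kappa_\tau=1$. Suppose also that there is no proper subgroup $U<\Z_m$ such that $V$ contains all functions constant on the cosets of $U$. Then every $\kappa_h$ is constant.
\end{lem}

\begin{proof}
We may assume that the $\kappa_h$ span $V$. Evaluations at two points are proportional on $V$ only if they are equal, because $1\in V$. Equality of evaluations is therefore a $Q$-invariant equivalence relation. Passing to the quotient, we may assume that $V$ separates points, and we must show that $m=1$. Suppose that $m>1$.

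Let $\hat Q\le{\rm GL}(V)$ be generated by $Q$ and the scalars. It acts on $\Z_m$, and the formula above holds for all its elements. We first observe the following.

\smallskip
$(*)$ \emph{If $A\le\hat Q$ is normalized by $\tau$, and each $\kappa_a$ with $a\in A$ is constant on the orbits of $A$, then each such $\kappa_a$ is constant.}
\smallskip

Indeed, $\kappa_{ab}=\kappa_a\kappa_b$ for $a,b\in A$, so these functions span a translation-invariant algebra containing $1$. Such an algebra consists of all functions constant on the cosets of some subgroup, and this subgroup must be $\Z_m$.

By $(*)$, the kernel $K$ of $\hat Q$ on $\Z_m$ is the group of scalars. Let $q$ be the largest prime divisor of $m$. By Lemma~\ref{tower}, $\hat Q/K$ has a normal Sylow $q$-subgroup $R$ with orbits of size $m_q$. Let $z\in\sg\tau$ and $z'\in\sg{\tau'}$ induce permutations of order $q$. On each orbit of $R$, either of them generates the unique central subgroup of order $q$ of the group induced by $R$. Let $A$ consist of the elements of $\hat Q$ which act on each orbit of $R$ as a power of $z$. Then $A\trianglelefteq\hat Q$ and $z,z'\in A$.

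The elementary abelian $q$-group $A/K$ is acted on coprimely by $\sg\tau$, and its fixed points are the powers of $zK$. So it is generated by $zK$ and $[A/K,\tau]$. The homomorphism $A\to K$, $a\mapsto[z,a]$, is $\tau$-invariant and hence trivial. Thus $z$ fixes $\kappa_a=1\cdot a$ for all $a\in A$. By $(*)$ these functions are constant. Therefore $A=K\times A_1$, where $A_1\ni z$ acts on $V$ by permuting the arguments.

Let $h\in Q$. Since $A$ is normal, $\kappa_h$ is an eigenvector of $A$. As it vanishes nowhere, it is fixed by every element of $A_1$ which has a fixed point. If $A_1\ne\sg z$, then the point stabilizers in $A_1$ have index $q$ and are not all equal. They generate $A_1$, so $z$ fixes $\kappa_h$. If $A_1=\sg z$, then $z\in K\sg{z'}$ commutes with both $\tau$ and $\tau'$. It is then central in $\hat Q$, and again it fixes $\kappa_h$. So $z$ acts trivially on $V$, which is impossible since $V$ separates points.
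\end{proof}

\section{The proof of Theorem~\ref{main2}}

The coordinate $\xi$ is built one prime at a time, by means of the following theorem. Functions on $\Omega_p$ are also regarded as functions on $\Omega$.

\begin{thm}\label{prime}
For every prime $p\mid n$ there are a map $\xi_p:\Omega_p\to\Z_{p^e}$, bijective on each fibre, and a homomorphism $\chi_p$ from $Q_p$ to the group of $(p-1)$-th roots of unity in $\Z_{p^e}$, with the following properties.
\begin{enumerate}[(i)]
\item $\xi_p(\alpha^h)=\chi_p(h)\xi_p(\alpha)$ for all $h\in Q_p$ and $\alpha\in\Omega_p$, and $\chi_p(C_{<p})=1$.
\item On each fibre, $\sigma$ and $\sigma'$ are affine maps in the coordinate $\xi_p$.
\item If $\chi_p\ne1$, then $\chi_p(Q_p)$ has a generator $\kappa$, of order at least $3$, such that $P$ contains all the maps which add $a+b\kappa^y$ to $\xi_p$ on the fibre $y$, where $a,b\in\Z_{p^e}$.
\end{enumerate}
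\end{thm}

We prove this by descending induction on $p$, for the pairs $(C,C')$ and $(C',C)$ simultaneously. So fix $p$, and assume the theorem for all primes $\ell>p$. Everything we prove for $p$ then also holds with $C$ and $C'$ interchanged. Put
$$
H=\sg{\sigma,\tau}[\bar G,\bar G]\trianglelefteq\bar G .
$$
The geometry enters through the next lemma.

\begin{lem}\label{labels}
\begin{enumerate}[(i)]
\item There is no proper subgroup $U<\Z_{p^e}\times\Z_m$ such that every function constant on the cosets of $U$ is a label of $H\cap N_1$.
\item If $p$ is odd, then all labels of $H\cap N_1$ are affine.
\item If $p$ is odd, then all labels of $P_1\cap N_1$ are affine.
\end{enumerate}
\end{lem}

\begin{proof}
A point of $\Omega$ is determined by its image in $\Omega_p$ and its coordinates $\xi_\ell$, $\ell>p$. Let $Z$ be the intersection of the kernels of the $\chi_\ell$, $\ell>p$, on $Q_p^+$. It preserves these coordinates, and it contains $C_{\le p}$ and $[Q_p^+,Q_p^+]$. Hence every element of $H$ lifts uniquely to $Z$. The lift of a nontrivial element of $H\cap N_1$ has order $p$ and preserves every orbit of $C_p$. By Lemma~\ref{line} we obtain:

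\smallskip
$(\dagger)$ \emph{A label of $H\cap N_1$ which vanishes at two points of a free line vanishes on the whole line.}
\smallskip

(i) Suppose that $U$ is such a subgroup. Take a free line meeting two cosets of $U$, and three points on it which are not all in one coset. One of these points is alone in its coset. The indicator function of that coset contradicts $(\dagger)$.

(ii) Suppose not. The space of labels is invariant under both translations, and $\partial$ is nilpotent on it. So it contains a function $f$ with $\partial^3f=0\ne\partial^2f$. Since $p\nmid m$, we may take $f$ in a single isotypic component for $\tau$. Then $f=\tr_{F/\F_p}(\zeta^yq(x))$, where $\zeta^m=1$, $F=\F_p(\zeta)$, and $q\in F[x]$ has degree $2$. Applying $\tau$ and $\partial$, we obtain such a label for every $q\in F[x]$ of degree at most $2$.

Take three points of a free line which are not all congruent modulo $p$. One of them has a residue different from the other two. A suitable $q$ gives a label which vanishes at the other two points but not at this one, contrary to $(\dagger)$.

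(iii) Suppose not. Then $e\ge2$, and all polynomials of degree at most $2$ in $x$ modulo $p$ are labels of $P_1\cap N_1$. Those of degree at most $1$ are labels of commutators, so they come from $H$. Take a free line $L$ with points $\alpha\not\equiv\beta\pmod p$. By $(\dagger)$, the points of $L$ are pairwise incongruent modulo $p$. Let $g\in Q_p^+$ be a $p$-element whose image in $\bar G$ lies in $N_1$ and has label $(x-\alpha)(x-\beta)$. It fixes the images of $\alpha$ and $\beta$ in $\Omega_p$.

We conjugate $g$ so that it fixes $\alpha$ and $\beta$, without changing its action on $\Omega_p$. Treat the primes $\ell>p$ in increasing order. Assume that $g\in Q_\ell$ fixes the fibres of $\Omega_\ell$ which contain the images of $\alpha$ and $\beta$. If $\chi_\ell(g)=1$, then $g$ fixes these images. Otherwise $p$ divides the order of the generator $\kappa$ in Theorem~\ref{prime}(iii) for $\ell$. Then $\kappa^\alpha-\kappa^\beta$ is a unit modulo $\ell$. So some $h\in Q_\ell^+$ fixes all fibres of $\Omega_\ell$ and takes the points with $\xi_\ell=0$ in our two fibres to the images of $\alpha$ and $\beta$. We replace $g$ by $g^h\in Q_\ell^+$, which fixes these images, and go on to the next prime.

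In the end $g$ fixes $\alpha$ and $\beta$, so it leaves $L$ invariant. It preserves residues modulo $p$, and therefore fixes every point of $L$. But its label does not vanish at a third point of $L$, a contradiction.
\end{proof}

\noindent{\it Proof of Theorem~\ref{prime}.}
First let $p=2$. Then $m=1$ and $\bar G=P$, and we argue as in \cite[Lemma~3.1]{KKMM}. The normalizer $N$ of $\sg\sigma$ in $H$ is the extension of $\sg\sigma$ by a group of multipliers. If $e\ge2$, the multiplier $1+2^{e-1}$ has label $x$, so it is excluded by Lemma~\ref{labels}(i). Hence $N=\sg\sigma$, or $N$ is dihedral or semidihedral of order at least $16$. In all cases $\sg\sigma$ is characteristic in $N$. So $N$ is self-normalizing in the $2$-group $H$, and $N=H$. Thus $\sg\sigma\trianglelefteq\bar G$, and we may take $\xi_2=x$ and $\chi_2=1$.

From now on $p$ is odd. By Lemma~\ref{labels}, Lemma~\ref{power} applies to $H\cap P$ and to $P_1$, and Lemma~\ref{affine} is available.

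\medskip
\noindent\emph{Step 1: $Q$ acts on all the elements $\sigma_iN_{i-1}$ through one character.}
For $h\in Q$, the element $\sigma_i^h\in H$ is central in $P$ modulo $N_{i-1}$. Its label $\kappa_h$ is therefore a function of $y$, and it vanishes nowhere. Conjugation by $Q$ acts on the span of these labels as in Lemma~\ref{mono}. By Lemma~\ref{power}(iii), this span consists of labels of $H\cap N_1$. Lemmas~\ref{labels}(i) and \ref{mono} now show that each $\kappa_h$ is a constant $\lambda_i(h)$. Here $\lambda_i:Q\to\F_p^*$ is a homomorphism with $\lambda_i(\tau)=1$.

Put $\sigma_i'=\sigma'^{\,p^{e-i}}$, and let $\theta_i(y)$ be its label. By symmetry, $Q$ normalizes $\sg{\sigma'_i}N_{i-1}$. Hence $\theta_i(y)=\theta_i(0)\mu_i^y$ for some $\mu_i\in\F_p^*$. Since $\sigma_i'$ commutes with $\tau'$, we also have $\theta_i(y^{\tau'})=\lambda_i(\tau')\theta_i(y)$. Counting the values of $\theta_i$, we see that $\mu_i$ and $\lambda_i(\tau')$ have the same order.

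If this order is not $1$, then $[\sigma_i',\tau]\in H$ has as label a nonzero multiple of $\theta_i$. So $\theta_i$ is a label of $H\cap N_1$, and Lemma~\ref{labels}(i) rules out the order $2$. Thus each $\lambda_i$ is trivial or has order at least $3$. For $p=3$ all the $\lambda_i$ are trivial. For $p\ge5$ they are all equal, by Lemma~\ref{power}(ii) applied to $\sigma_i^h$. Let $\chi=\chi_p$ be the lift of this common character to the $(p-1)$-th roots of unity in $\Z_{p^e}$, and put $\omega=\chi(\tau')$.

\medskip
\noindent\emph{Step 2: $Q$ acts on the two coordinates separately.}
An element of $\ker\chi$ which fixes a fibre acts on it as an element of $W$. As its order is prime to $p$, it acts trivially there. Since $\tau\in\ker\chi$, the orbits of $\ker\chi$ are the sets $x={\rm const}$. They are permuted by $Q$, which therefore acts on $x$ and $y$ separately. On $x$ it induces the cyclic group generated by the permutation $\rho$ induced by $\tau'$. In particular $Q$ normalizes $P_1$. By Step~1,
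\begin{equation}\label{rho}
(x+p^i)^\rho\equiv x^\rho+\omega p^i\pmod{p^{i+1}}\qquad(0\le i<e).
\end{equation}

If $\omega=1$, then $\rho=1$. As $\sigma'$ commutes with $\tau'$, we get $\sigma'\in P_1$. The coordinate given by Lemma~\ref{affine}(iii) then has the required properties. So assume that $\omega\neq1$. Then $p\ge5$ and $\omega^2\not\equiv1\pmod p$.

\medskip
\noindent\emph{Step 3: the coordinate.}
By \eqref{rho}, $\rho$ has exactly one fixed point $x_0$. Let $M$ be its stabilizer in $P_1$. Conjugation by $\rho$ fixes the label $x-x_0$. So by Lemma~\ref{affine}(i), $\rho$ centralizes the subgroup of order $p$ of the cyclic group $M$, and hence $M$ itself. Conversely, an element commuting with $\rho$ fixes $x_0$.

Put $R=[P_1,\rho]\trianglelefteq P_1$. By coprime action, $P_1=RM$ and $R\cap M\le[P_1,P_1]$. The commutator subgroup is cyclic and normal, hence semiregular, so $R\cap M=1$. Thus $R$ is regular on $\Z_{p^e}$. It contains an element $s$ with nonzero label in $N_e$, and $s$ has order $p^e$ by Lemma~\ref{power}(ii). So $R=\sg s$. Define $\xi=\xi_p$ by $\xi(x_0^{s^j},y)=j$. In this coordinate $s$ adds $1$, the group $P_1$ is affine, and $\rho$ is multiplication by $\omega$. This proves (i), and (ii) for $\sigma$.

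\medskip
\noindent\emph{Step 4: comparison with $C'$.}
Interchanging $C$ and $C'$ in Step~3, we obtain a subgroup $\sg{s'}\le P$ which is regular on every fibre, commutes with $\tau'$, and is normalized by $\sigma'$ and by $Q$. Let $t$ be the restriction of $s'$ to the fibre $y=0$, written in the coordinate $\xi$. We choose the generator $s'$ so that $0^t=1$. The stabilizer of this fibre in $Q$ induces $\sg\rho$ on it, so $\rho$ normalizes $\sg t$. As $\rho$ has order prime to $p$, we get $\rho^{-1}t\rho=t^\omega$. On the image of this fibre under $\tau'^{\,l}$, the element $s'$ thus acts as $t^{\omega^l}$.

We claim that $t$ is the translation by $1$. Otherwise, for some $j$ with $1\le j<e$,
$$
\xi^t\equiv\xi+1+p^jq(\xi)\pmod{p^{j+1}},\qquad q\ne0,\quad q(0)=0 .
$$
Modulo $p^j$ the element $s'$ is a translation on every fibre, so $[s',s]\in H\cap N_{e-j}$. On the fibre $y=0$ its label is, up to a shift and a nonzero factor, the first difference of $q$. By Lemma~\ref{power}(i), $q$ is a polynomial of degree at most $2$ in $\xi$ modulo $p$. Write $q(\xi)=B(\xi+1)-B(\xi)$, where $B\in\F_p[\xi]$ has degree at most $3<p$. The relation $\rho^{-1}t\rho=t^\omega$ gives
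$$
\omega\bigl(B(\xi/\omega+1)-B(\xi/\omega)\bigr)=B(\xi+\omega)-B(\xi).
$$
So $B(\xi)-\omega B(\xi/\omega)$ has period $\omega$, and is constant. Since $\omega^2\not\equiv1\pmod p$, the coefficients of $\xi^2$ and $\xi^3$ in $B$ vanish. Then $q$ is constant, a contradiction.

Hence $s'$ is a translation on every fibre. As $\sigma'$ normalizes $\sg{s'}$, it is affine on every fibre, which completes (ii). Finally, let $s'$ add $\theta(y)$ on the fibre $y$. The values of $\theta$ are the powers of $\omega$, and $\theta(0)=1$. Both $s'$ and $\sigma'$ commute with $\tau'$, so $\theta$ is proportional to $\theta_e$ modulo $p$. Therefore $\theta(y)=\kappa^y$, where $\kappa$ is the lift of $\mu_e$ and generates $\sg\omega$. The group $\sg{s,s'}$ consists of the maps in (iii).
\hfill$\square$

\medskip
\noindent{\it Proof of Theorem~\ref{main2}.}
The maps $\xi_p$ together form a bijection $\xi:\Omega\to\prod_p\Z_{n_p}=\Z_n$. Let $\alpha$ be the point with $\xi(\alpha)=0$, and fix $p$. On the fibre of $\Omega_p$ containing the image of $\alpha$, the elements $\sigma$ and $\sigma'$ are affine full cycles, say
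$$
\xi_p\mapsto u_p\xi_p+b_p\qquad\text{and}\qquad\xi_p\mapsto v_p\xi_p+b'_p .
$$
Here $u_p,v_p\in\mathcal U_{n_p}$, and $b_p,b_p'$ are units. Multiplying $\xi_p$ by a unit, we may assume that $b_p=1$. Put $w_p=\chi_p(\tau')$, so that $w_p^n=w_p^{p-1}=1$. By Theorem~\ref{prime}(i),
$$
\xi_p(\alpha^{c^x})=\eps_{u_p}(x),\qquad
\xi_p(\alpha^{c'^x})=w_p^{\,x}\,\xi_p(\alpha^{\sigma'^x})=b_p'\,w_p^{\,x}\,\eps_{v_p}(x).
$$
The Chinese remainder theorem now provides $a$, $u$, $v$ and $w$.
\hfill$\square$

\section{When multipliers suffice}

\noindent{\it Proof of Theorem~\ref{cause}.}
Take $C$ and $C'$ as in the deduction of Theorem~\ref{main}, normalized as in Section~2. If $C'=C$, then the isomorphism $x\mapsto\alpha^{c'^x}$ is affine, and $X$ and $Y$ are multiplier equivalent. So $C'\ne C$.

Suppose that $\chi_p\ne1$ for some $p$. By Step~1 above, $\mu_1^y$ is a label of $H\cap N_1$, where $\mu_1$ has order at least $3$. So is $\mu_1^y-1$. Lifting to the group $Z$ of Lemma~\ref{labels}, we obtain an automorphism of type (ii).

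Now suppose that all $\chi_p$ are trivial. Then $Z=Q_p^+$ for every $p$, and this group acts faithfully on $\Omega_p$. As $C'\ne C$, we have $\sg{\sigma'}\ne\sg\sigma$ for some $p$. If $p=2$, then $\sigma'$ is a map $x\mapsto vx+b$ with $1\ne v\in\mathcal U_{2^e}$. So $\bar G$ contains the multiplier $1+2^{e-1}$. The lift of this multiplier and its conjugate under $c$ fix exactly the even and exactly the odd points, respectively. This contradicts Lemma~\ref{line} on a free line containing points of both parities. Hence $p$ is odd, and $P_1\ge\sg{\sigma,\sigma'}$ has a nontrivial point stabilizer. By Lemma~\ref{affine}(i), $e\ge2$ and $x$ is a label of $N_1$. Lifting gives an automorphism of type (i).
\hfill$\square$

\medskip
\noindent{\it Proof of Corollary~\ref{CI}.}
Suppose that the conclusion fails, and take the automorphism given by Theorem~\ref{cause}. It has order $p$, and its fixed points form the subgroup $U=d\Z_n$. Here $d=p$ in case (i) of that theorem, and $d$ is the order of $\kappa$ in case (ii). In both cases $p$ divides $|U|$. The other cosets of $U$ are the fixed sets of conjugates of this automorphism.

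By Lemma~\ref{line}, the block through $0$ and $1$ meets every coset of $U$ at most once, so $k\le d\le p$. A block with two points in a coset is invariant under the corresponding automorphism. Since $k-2<p$, it lies in that coset. Hence $U$ carries a subdesign.

Suppose that $k=p$. Then $d=p$, and each block not contained in a coset is free and meets every coset once. Such a block has $p$ differences congruent to $1$ modulo $p$, and their sum is $0$. As the block runs over representatives of the orbits of such blocks, these differences cover $1+U$ exactly once. But the elements of $1+U$ have sum $\frac np+\frac n2(\frac np-1)\not\equiv0\pmod n$, a contradiction.

So $|U|\ge p>k$. Fisher's inequality gives $|U|\ge k^2-k+1$, whence $n\ge k(k^2-k+1)$. Moreover, either $p^2\mid n$ or $\gcd(n,p-1)\ge d\ge k$. Thus none of the three conditions holds.
\hfill$\square$

\begin{rem}\label{ex}
The following Steiner triple systems, in the spirit of \cite{Br85,Ph87}, show that both new kinds of maps are needed.

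(a) For $\lambda\in\{3,31\}$, let $X_\lambda$ be the system on $\Z_{49}$ with base blocks $\{0,7,21\}$ and $8^j\{0,1,\lambda\}$, $0\le j<7$. The map $\eps_8(x)=x+7\binom x2$ takes $X_{31}$ to $X_3$. For blocks $\{x,y,z\}$ whose differences are units, the ratios $(z-x)/(y-x)$ are unchanged by multipliers. They include $3$ for $X_3$, but only $19$ and $31$ occur for $X_{31}$. So the two systems are not multiplier equivalent, while $\mathcal W_{49}=\{1\}$.

(b) For $t\in\F_{43}^*$ of order $7$, define $Y_t$ on $\Z_{301}=\Z_{43}\times\Z_7$ by the blocks
$$
\{(b+a6^j,y):j=0,1,2\}\qquad\text{and}\qquad\{(b+ct^y,y):y\in F\}.
$$
Here $a$ is a nonzero square, $b,c\in\Z_{43}$, $y\in\Z_7$, and $F$ is a translate of $\{0,1,3\}$. The map $(x,y)\mapsto(11^yx,y)$ takes $Y_4$ to $Y_{11}$. A multiplier with the same effect would have second component $1$, $2$ or $4$. It would take the blocks of the second kind in $Y_4$ to those in $Y_t$ for some $t\in\{4,16,41\}$. The blocks over $\{0,1,3\}$ determine $1+t+t^2$. For these $t$ its values are $21$, $15$ and $3$, whereas for $t=11$ it is $4$. So $Y_4$ and $Y_{11}$ are not multiplier equivalent, while $\mathcal U_{301}=\{1\}$.
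\end{rem}

Our argument rests on the fact that two points determine a block. This suggests the following problem.

\begin{prob}
Find an analogue of Theorem~\ref{main} for cyclic Steiner systems $S(t,k,n)$ with $t\ge3$.
\end{prob}

\end{document}
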